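\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\pG}{\mathsf{G}}
\newcommand{\pW}{\mathsf{W}}
\newcommand{\pF}{\mathsf{F}}
\newcommand{\pT}{\mathsf{T}}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\triangleq}
\newcommand{\Prob}{\mathbb{P}}

\title{Q-Learning and Collusion in the Repeated Prisoner's Dilemma}
\author{Claude}
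\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two independent $\eps$-greedy Q-learners with one period of memory
in a repeated prisoner's dilemma, the two-price model of a duopoly. Such
learners collude in simulations, but existing proofs require a shared Q-table or
favorable Q-values, and it has been open whether collusion survives unlimited
exploration. Without memory it is known not to. We prove that with memory it
does, for the episodic form of the algorithm, in which the state is occasionally
redrawn and near ties are resolved in favor of the current action. Under an
explicit inequality on the payoffs and the discount factor, and for every
sufficiently small learning rate, the collusive equilibrium ``win-stay,
lose-shift'' is selected from every pair of initial tables. It is the only
stochastically stable profile, it is the almost sure limit under a polynomial
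exploration schedule, and it is learned with probability tending to one under
slowly decaying exponential schedules. We also show that permanent defection is
selected when unilateral cooperation is sufficiently costly. The proofs treat
Q-learning as a form of aspiration learning.
\end{abstract}

\section{Introduction}\label{S1}

Firms increasingly delegate pricing to learning algorithms. A central concern of
competition policy is that such algorithms may learn to keep prices high, and to
punish price cuts, without communicating and without having been designed to do
so. The standard test case is Q-learning \cite{Watkins92}. Each player keeps a
table of estimated discounted payoffs, usually takes the action with the highest
estimate, and explores with a small probability $\eps$.

Cooperation between Q-learners was studied by simulation in \cite{Sandholm96}.
Calvano, Calzolari, Denicol\`o and Pastorello \cite{Calvano20} found that
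Q-learners who remember the last prices sustain high prices by temporary
punishments. The meaning of this finding is disputed. Collusion may be the
long-run outcome of the algorithm, or it may be an effect of incomplete
exploration that would disappear with more of it; see
\cite{Abada23,Bichler25,XuZhao}.

For learners without memory the question has an answer. Following
\cite{Waltman07}, Dolgopolov \cite{Dolgopolov24} and Xu and Zhao \cite{XuZhao}
determined the stochastically stable states, that is, the states that carry the
stationary law as $\eps\to0$. With $\eps$-greedy exploration and Q-values on a
finite grid, only the static Nash equilibrium survives. Memoryless learners,
however, cannot condition a punishment on a deviation.

For learners with memory the known convergence theorems are local or
conditional. Bertrand, Duque, Calvano and Gidel \cite{Bertrand25} prove
convergence to win-stay, lose-shift when both players use one and the same
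table, initialized optimistically. Askenazi-Golan, Mergoni Cecchelli, Plumb and
Possnig \cite{Askenazi} show that strict equilibria can be learned from suitable
initial conditions; this applies to competitive and collusive equilibria alike.
Chica, Guo and Lerman \cite{Chica} assume inequalities on the Q-values at the
time exploration stops. Barfuss and Meylahn \cite{Barfuss23} observe numerically
that learning noise favors win-stay, lose-shift, and Meylahn and Sch\"afer
\cite{MeylahnSchafer} compare its stability with that of permanent defection in
order to predict time averages. Wang and Wu \cite{WangWu} do prove global
selection of collusion, but for a hypothesis-testing rule in which better-off
players explore less. We know of no global selection theorem for independent
Q-learners with memory in this game.

In this paper we prove one. Normalize the payoffs so that mutual cooperation
pays $1$, mutual defection pays $0$, a lone defector receives $1+g$, and a lone
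cooperator receives $-\ell$. Let $\gamma$ be the discount factor. Our main result,
Theorem~\ref{T4.1}, states that if
\begin{equation}\label{E-main}
\log\bigl[(1+\ell)\bigl(1+(1-\gamma)\ell\bigr)\bigr]
<\frac{\gamma-g}{1+\gamma+\ell}\,,
\end{equation}
then, for every sufficiently small learning rate, the players learn win-stay,
lose-shift from \emph{every} pair of initial tables. One period of memory
therefore reverses the conclusion of \cite{Dolgopolov24,XuZhao}. Condition
\eqref{E-main} holds, for example, in the donation game with benefit-to-cost
ratio $5$ (where $g=\ell=1/4$) for all $\gamma\ge0.85$. As $\ell\downarrow0$ it
reduces to $g<\gamma$, which is exactly the condition for win-stay, lose-shift
to be a strict equilibrium.

Two features of our model should be noted. Play is episodic: with probability
$p>0$ per period, the remembered state is redrawn at random. Also, a player
changes its greedy action only when the other action leads by more than a
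tolerance $\tau>0$; this takes the place of the finite grid in
\cite{Dolgopolov24,XuZhao}. Both constants may be arbitrarily small, and neither
affects \eqref{E-main} or the admissible learning rates. Our proof does not
cover $p=0$ or $\tau=0$.

The method comes from the study of aspiration learning by Chasparis,
Arapostathis and Shamma \cite{CAS}. They analyze a rarely perturbed chain on a
continuum of states by alternating single trembles with complete relaxations of
the unperturbed dynamics. They then show that the falling aspirations of
dissatisfied players lead play into a payoff-dominant profile, where it is
trapped. We apply both ideas by reading the Q-value of the action \emph{not}
being played as an aspiration level. A Q-learner keeps its action while a fading
average of its returns stays above this level, and the level can only fall while
the learner does not explore. Such a learner can change its strategy only
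boundedly often, so its opponent has time to learn a best reply. That the
Q-values of abandoned actions erode was also used, without memory, in
\cite{XuZhao}. Counting explorations as a cost follows \cite{Young93}, and
comparing the cost of entry with the cost of exit follows \cite{Ellison00}.

Section~\ref{S2} describes the game and classifies the profiles at which one
player best replies. Section~\ref{S3} presents the algorithm and reduces its
long-run behavior to a deterministic control problem. Section~\ref{S4} solves
that problem and proves the main result. Section~\ref{S5} gives a range of
payoffs in which competition is selected, and Section~\ref{S6} concludes.

\emph{Terminology:} The players are $i\in\{1,2\}$, and $-i$ is the opponent of
$i$. The actions are $C$ (cooperate, or set the high price) and $D$ (defect).
The set of action pairs is $\cS\df\{CC,CD,DC,DD\}$, with player 1's action
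written first. The same set serves as the set of \emph{states}. We write
$x^+=\max(x,0)$ and $v\df1/(1-\gamma)$, so that $\gamma v=v-1$.

\section{The Repeated Prisoner's Dilemma}\label{S2}

\subsection{Definitions}

Fix $g,\ell>0$ and $\gamma\in(0,1)$. The stage payoffs $u_i:\cS\to\mathbb{R}$
are given in Table~\ref{Tb:PD}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{$C$}&\multicolumn{1}{c}{$D$}\\\cline{2-3}
$C$&$1,\ 1$&$-\ell,\ 1+g$\\\cline{2-3}
$D$&$1+g,\ -\ell$&$0,\ 0$\\\cline{2-3}
\end{tabular}
\caption{The prisoner's dilemma.}\label{Tb:PD}
\end{table}

A \emph{strategy} is a map $\sigma_i:\cS\to\{C,D\}$, so a \emph{profile}
$\sigma=(\sigma_1,\sigma_2)$ is a map from $\cS$ to $\cS$. The value
$V_i^\sigma(s)$ of a state and the value $U_i^\sigma(a)$ of playing an action pair
are determined by
\[
U_i^\sigma(a)=u_i(a)+\gamma V_i^\sigma(a),\qquad
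V_i^\sigma(s)=U_i^\sigma(\sigma(s)).
\]
Let $M_i^\sigma(s)\df U_i^\sigma(a)$, where $a$ is obtained from $\sigma(s)$ by
changing the action of player $i$.

\begin{definition}[Best reply]
Player $i$ \emph{best replies at $s$} if $M_i^\sigma(s)\le V_i^\sigma(s)$. The
profile $\sigma$ is a \emph{strict equilibrium} if this inequality is strict for
all $i$ and $s$. It is \emph{individually rational} if $V_i^\sigma(s)\ge0$ for
all $i$ and $s$.
\end{definition}

By the one-shot deviation principle, strict equilibria are subgame perfect.

\begin{definition}[Robustness]
For a strict equilibrium $\sigma$, let $r(\sigma)\df\Delta(\sigma)/b(\sigma)$,
where
\[
\Delta(\sigma)\df\min_{i,s}\bigl(V_i^\sigma(s)-M_i^\sigma(s)\bigr),\qquad
b(\sigma)\df\max_i\ \max_{a,a':\,a_i=a_i'}\bigl|U_i^\sigma(a)-U_i^\sigma(a')\bigr|.
\]
\end{definition}

Table~\ref{Tb:six} lists the six profiles that we need. The first three are
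always defect, grim trigger, and win-stay, lose-shift \cite{Nowak93}; they are
the symmetric equilibria found in \cite{Usui21}. Under $\pW$, a deviation is
followed by one period of mutual defection and then by a return to cooperation.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$\sigma$&$\sigma(\cdot)$&$V_1^\sigma$&$V_2^\sigma$\\\hline
$\pA$&$(DD,DD,DD,DD)$&$(0,0,0,0)$&same\\
$\pG$&$(CC,DD,DD,DD)$&$(v,0,0,0)$&same\\
$\pW$&$(CC,DD,DD,CC)$&$(v,v-1,v-1,v)$&same\\
$\pF$&$(CC,CC,DD,CC)$&$(v,v,v-1,v)$&same\\
$\pT$&$(CC,CC,CD,CD)$&$(v,v,\gamma v-\ell,\gamma v-\ell)$&$(v,v,v+g,v+g)$\\
$\pR$&$(CD,DC,CD,CD)$&$(h',h,h',h')$&$(h,h',h,h)$
\end{tabular}
\caption{Six profiles at the states $CC,CD,DC,DD$, in this order. Here
$h=(1+g-\gamma\ell)/(1-\gamma^2)$ and $h'=\gamma h-\ell$.}\label{Tb:six}
\end{table}

The profile $\pA$ is always a strict equilibrium, and $\pG$ and $\pW$ are strict
equilibria if $g<\gamma$. At $CC,CD,DC,DD$, the function $U_1^{\pW}$ takes the
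values $v$, $v-1-\gamma-\ell$, $v+g-\gamma$, $v-1$. Hence
\begin{equation}\label{E-r}
r(\pW)=\frac{\gamma-g}{1+\gamma+\ell}\,,\qquad
r(\pA)=\frac{\ell}{1+\max(g,\ell)}\,.
\end{equation}

\subsection{One-Sided Best Replies}

Best replies between one-period strategies have been studied in
\cite{Usui21,MeylahnJanssen}. We need only the next two claims, in which we
assume $g,\ell<\gamma$ and omit the superscript $\sigma$.

\begin{claim}\label{C2.1}
Suppose that $\sigma$ is individually rational and that player 1 best replies at
$DC$. Then $\sigma_2(DC)=D$, $V_1\le v$, and $U_1(a)<v$ for all $a\ne CC$. The
same holds with the players exchanged and $CD$ in place of $DC$.
\end{claim}

\begin{proof}
If $\sigma_2(DC)=C$, then $V_1(DC)\ge1+g+\gamma V_1(DC)$, so
$V_1(DC)\ge(1+g)v$. This forces $\sigma(DC)=DC$, and then $V_2(DC)=-\ell v<0$.
Hence $\sigma_2(DC)=D$. With $H=\max V_1$ we get $V_1(DC)\le\gamma H$, and so
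\[
U_1(CC)\le1+\gamma H,\qquad U_1(DC)\le1+g+\gamma^2H,\qquad
U_1(CD),\,U_1(DD)\le\gamma H.
\]
Since $H$ is one of these four numbers and $g<\gamma$, we have $H\le v$.
Substituting this back gives $U_1(DC)\le v+g-\gamma<v$ and
$U_1(CD),U_1(DD)\le v-1$.
\end{proof}

\begin{claim}\label{C2.2}
Under the hypotheses of Claim~\ref{C2.1}, suppose that either
\begin{enumerate}
\item[\upshape(a)] player 1 best replies at every state, or
\item[\upshape(b)] $\sigma(CC)=CC$ and player 1 best replies at every $s$ with
$\sigma(s)\ne CC$.
\end{enumerate}
Then $\sigma$ appears in Table~\ref{Tb:six}, and $M_1<V_1$ at every state.
\end{claim}

\begin{proof}
If $\sigma_2(CC)=C$, then in both cases $V_1(CC)\ge1+\gamma V_1(CC)$. By
Claim~\ref{C2.1}, $U_1(CC)=v>U_1(DC)$. In particular, (b) implies (a). Therefore
$V_1(s)$ equals
\[
V_C\df\max\{U_1(CC),U_1(DC)\}\quad\text{or}\quad
V_D\df\max\{U_1(CD),U_1(DD)\},
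\]
according as $\sigma_2(s)$ is $C$ or $D$. Since $V_D=V_1(DC)\in[0,v]$, we have
$V_C\ge1+g+\gamma V_D>\max(V_D,1)$. If $\sigma_2(CC)=D$, then
$U_1(DC)-U_1(CC)=g>0$. In either case, player 1's unique best answer to $C$ is the
action $\sigma_2(CC)$.

Next, $U_1(CD)-U_1(DD)=-\ell+\gamma(V_1(CD)-V_1(DD))$. So the unique best answer
to $D$ is $D$, unless $\sigma_2(CD)=C$ and $\sigma_2(DD)=D$. In that case
$V_D\ge-\ell+\gamma V_C>0$, hence $U_1(DD)=\gamma V_D<V_D$, and the unique best
answer to $D$ is $C$.

Thus the values $CDD$, $CDC$, $CCC$, $CCD$, $DCD$ of the triple
$(\sigma_2(CC),\sigma_2(CD),\sigma_2(DD))$ give $\pG,\pW,\pF,\pT,\pR$,
respectively. For the other three values player 1 always defects, and
$V_2\ge0$ forces $\sigma=\pA$.
\end{proof}

\section{Q-Learning}\label{S3}

The algorithm is described in Table~\ref{Tb:Q}. It has a learning rate
$\alpha\in(0,1)$, a tolerance $\tau\in(0,\alpha]$, a restart probability
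$p\in(0,1]$, and exploration probabilities $\eps_t\in(0,1/2]$. The initial tables
$Q_i:\cS\times\{C,D\}\to\mathbb{R}$ and the pair $a(-1)$ are arbitrary, and
initially $\sigma_i(s)$ maximizes $Q_i(s,\cdot)$.

\begin{table}[ht]
\fbox{\begin{minipage}{0.96\textwidth}\small
In period $t=0,1,\dotsc$:
\begin{enumerate}
\item The state $s$ is $a(t-1)$ with probability $1-p$, and is drawn uniformly
from $\cS$ otherwise.
\item Independently, each player $i$ plays $\sigma_i(s)$ with probability
$1-\eps_t$, and otherwise \emph{explores} by playing the other action. Let
$a=a(t)$ be the resulting pair.
\item Each player moves one entry toward its \emph{target}:
\[
Q_i(s,a_i)\leftarrow(1-\alpha)Q_i(s,a_i)
+\alpha\Bigl[u_i(a)+\gamma\max_{x\in\{C,D\}}Q_i(a,x)\Bigr].
\]
\item Player $i$ \emph{switches} $\sigma_i(s)$ to the other action if the entry
of that action at $s$ now exceeds $Q_i(s,\sigma_i(s))+\tau$.
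\end{enumerate}
\end{minipage}}
\caption{Independent Q-learning.}\label{Tb:Q}
\end{table}

A \emph{configuration} consists of the two tables, the profile, and the last
action pair. We write $\sigma^t$ for the profile at the start of period $t$. Let
$q_i(s)\df Q_i(s,\sigma_i(s))$, and let $m_i(s)$ be the other entry at $s$. We call
$m_i(s)$ the \emph{aspiration level} of player $i$ at $s$. We always have
$m_i(s)\le q_i(s)+\tau$.

\begin{definition}[Selection]\label{D3.1}
Q-learning \emph{selects} a set $\cE$ of profiles if there are
$\alpha_0,\omega>0$, depending only on $g,\ell,\gamma$, such that the following
hold for all $\alpha\le\alpha_0$, $\tau\in(0,\alpha]$, $p\in(0,1]$, and every
initial configuration.
\begin{enumerate}
\item[(S1)] If $\eps_t\equiv\eps$ and $\eps$ is sufficiently small, then
$\limsup_{t\to\infty}\Prob(\sigma^t\notin\cE)\le\eps$.
\item[(S2)] If $\eps_t=\frac12(t+1)^{-\alpha/\omega}$, then almost surely
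$\sigma^t$ is eventually constant and in $\cE$.
\item[(S3)] If $\eps_t=\frac12e^{-\beta t}$, then the probability that $\sigma^t$
is eventually constant and in $\cE$ tends to $1$ as $\beta\downarrow0$.
\end{enumerate}
\end{definition}

Property (S1) is stochastic stability. Under (S2) every entry is updated
infinitely often. The schedule in (S3) is the one used in \cite{Calvano20}.

From now on $\alpha$ is small in terms of $g,\ell,\gamma$. In the expressions
$O(\alpha)$, $O(\sqrt\alpha)$ and $O(\alpha^{-1/2})$, the implied constants depend
only on these three numbers, and $x\approx y$ means $x-y=O(\alpha)$. The positive
constants $c,c_1,c_2$ may depend on everything except the exploration schedule.

For $B\ge(1+g+\ell)v$, let $\cX_B$ be the set of configurations with all entries
in $[-B,B]$. Let $\cX$ be the set of configurations with
\[
-\alpha\le Q_i(s,D)\le\bar Q,\qquad-\ell-1\le Q_i(s,C)\le\bar Q,\qquad
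\text{where }\bar Q\df(1+g)v+1.
\]
Both sets are invariant, because the targets obey the same bounds. Put
$d\df\bar Q+(\ell+1)v$. All entries in $\cX$ and all values $U_i^\sigma(a)$ lie in
one interval of length $d$. Put $\lambda\df1-\alpha(1-\gamma)$, and fix an integer
$J$ with $\lambda^Jd\le\alpha$.

A configuration in $\cX$ with profile $\sigma$ is \emph{at rest} if
$|q_i(s)-V_i^\sigma(s)|\le2v\alpha$ for all $i,s$. For a strict equilibrium
$\sigma$, let $\cN(\sigma)$ be the set of configurations in $\cX$ with profile
$\sigma$ such that
\[
|q_i(s)-V_i^\sigma(s)|\le\sqrt\alpha\quad\text{and}\quad
|m_i(s)-M_i^\sigma(s)|\le\sqrt\alpha\qquad\text{for all }i,s.
\]

We now introduce a planner who steers the process and pays for unlikely events.
The planner is only a device for describing sample paths.

\begin{definition}[Moves]
A \emph{step} specifies a state $s$, a set $I$ of players, and an action for each
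member of $I$. It is one period in which the state is $s$, the members of $I$ play
as specified, and the others do not explore. Its \emph{price} is $|I|$. A
\emph{sweep} consists of four steps with $I=\varnothing$, one at each state.

A \emph{delayed step}, for $I\ne\varnothing$, consists of finitely many periods
without exploration, whose number and states are chosen by an adversary,
followed by $J$ sweeps and then the step. Its price is $|I|-1$. The planner may
break it off after any period.

We write $Y\to_kZ$ if there is an $N$ such that, from every configuration in $Y$,
the planner can force a visit to $Z$ with at most $N$ adaptively chosen steps and
delayed steps of total price at most $k$.
\end{definition}

Prices add when plans are composed. The main result of this section is the
following criterion.

\begin{theorem}\label{T3.1}
Let $\cE$ be a set of strict equilibria, and let
$0\le\kappa<\min_{\sigma\in\cE}r(\sigma)$. Suppose that, for all small $\alpha$
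and all $\tau\in(0,\alpha]$,
\[
\cX\to_k\bigcup_{\sigma\in\cE}\cN(\sigma)\qquad\text{with}\quad
k=\kappa/\alpha+O(\alpha^{-1/2}).
\]
Then Q-learning selects $\cE$.
\end{theorem}

We prove the theorem after four propositions. A \emph{pass} is a string of
consecutive periods in which every state occurs. When we count passes, they are
disjoint.

\begin{proposition}\label{P3.1}
The following hold.
\begin{enumerate}
\item[\upshape(i)] In a period in which player $i$ does not explore at $s$, the
level $m_i(s)$ is unchanged unless $i$ switches at $s$, in which case it falls by
more than $\tau$.
\item[\upshape(ii)] Consider a stretch of periods in $\cX$ with constant profile
$\sigma$ and no exploration. The quantity
$(\max_s|q_i(s)-V_i^\sigma(s)|-\tau v)^+$ does not increase, and after $J$ passes
the configuration is at rest.
\item[\upshape(iii)] $\cX_B\to_0\cX$.
\end{enumerate}
\end{proposition}

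\begin{proof}
(i) At such a switch, the new aspiration level is the entry that has just fallen
below $m_i(s)-\tau$.

(ii) Let $e=q_i-V_i^\sigma$. An update at $s$ replaces $e(s)$ by
$(1-\alpha)e(s)+\alpha\gamma(e(\sigma(s))+\zeta)$ with $0\le\zeta\le\tau$. If
$\max|e|\le\tau v+x$ with $x\ge0$, the new value has modulus at most
$\tau v+\lambda x$. Each pass therefore multiplies the stated quantity by at most
$\lambda$, and $\lambda^Jd+\tau v\le2v\alpha$.

(iii) Using delayed steps with $|I|=1$, the planner updates all sixteen entries
in rounds. As in (ii), each round multiplies both
$\max_{s,x}(Q_i(s,x)-(1+g)v)^+$ and $\max_s(-Q_i(s,D))^+$ by at most $\lambda$.
Once the latter is at most $\alpha$, all targets are at least $-\ell-\alpha$. So a
bounded number of rounds suffices.
\end{proof}

\begin{proposition}\label{P3.2}
Suppose that $\cX_B\to_kZ$. Let $\eps$ be sufficiently small, and let
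$\eps_t\in[\eps,2\eps]$ during an interval of $T\ge\eps^{-2}$ periods. From any
configuration in $\cX_B$, the probability that $Z$ is not visited in this interval
is at most $\exp(-cT\eps^{k+1})$.
\end{proposition}

\begin{proof}
Given the past, a prescribed step occurs with probability at least
$(p/4)(1-2\eps)^2\eps^{|I|}$. For a delayed step, consider the next
$n=\lfloor1/((4J+1)\eps)\rfloor$ blocks of $4J+1$ periods. Call a block successful
if it consists of $J$ sweeps and the required step. Given the past, this has
probability at least $c_1\eps^{|I|}$.

Let $\pi$ be the probability that some block is successful and nobody explores in
the blocks before it. With probability at least $(1-2\eps)^{2/\eps}\ge e^{-5}$,
nobody explores in any block. Decomposing according to the first successful block
gives
\[
\pi\ge n\,(e^{-5}-\pi)\,c_1\eps^{|I|},\qquad\text{and hence}\quad
\pi\ge c_2\eps^{|I|-1}.
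\]
Breaking off a delayed step can only increase this probability. Moves end at
stopping times, so a plan of at most $N$ moves is carried out within $N/\eps$
periods with probability at least a constant times $\eps^k$. Since $\cX_B$ is
invariant, we may repeat the attempt every $\lceil N/\eps\rceil$ periods.
\end{proof}

To bound the probability of leaving an equilibrium, list the explorations in
order of period, with player 1 first within a period. Call an exploration
\emph{crowded} if it is not the first one and the periods strictly between it and
the preceding exploration do not contain $J$ passes. In the next two propositions,
$\sigma$ is a strict equilibrium, $0<r<r(\sigma)$ is fixed, and
$K\df\lfloor r/\alpha\rfloor$.

\begin{proposition}\label{P3.3}
If the process starts in $\cN(\sigma)$, then nobody switches as long as at most
$K$ explorations have been crowded.
\end{proposition}

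\begin{proof}
We show by induction on time that $q_i>m_i$ at all states, for both players. Fix
$i$ and set
\[
e^{\pm}\df\max_s\bigl(\pm(q_i(s)-V_i^\sigma(s))\bigr)^+,\qquad
f\df\max_s\bigl(m_i(s)-M_i^\sigma(s)\bigr)^+ .
\]
Then $q_i-m_i\ge\Delta(\sigma)-\Psi$, where $\Psi\df e^-+\max(e^+,f)$.

Write $b=b(\sigma)$. By the induction hypothesis, the target of an updated entry
differs from the equilibrium value of that entry by
$\gamma(q_i(a)-V_i^\sigma(a))+\xi$. Here $\xi=0$ if the opponent does not explore,
and $|\xi|\le b$ otherwise. If $\xi=0$, none of $e^-$, $e^+$, $\max(e^+,f)$
increases. If $\xi\ne0$, only one of the two terms of $\Psi$ can increase,
depending on the sign of $\xi$, and it increases by at most $\alpha b$.

Group the explorations into clusters, each made of an uncrowded exploration and
the crowded ones that follow it. Let cluster $j$ contain $n_j$ explorations, and
let $f_j$ be the value of $\max(f,\sqrt\alpha)$ at its start. At that moment
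$e^\pm\le\sqrt\alpha$. For $j=1$ this follows from the initial condition, and for
$j>1$ from Proposition~\ref{P3.1}(ii). So, until the next cluster starts,
\[
\Psi\le\sqrt\alpha+f_j+\alpha b\,n_j .
\]
The number $f$ changes only if $i$ itself explores. In that case the opponent
explores at most $n_j-1$ times in the cluster. Hence
$f_{j+1}\le f_j+\alpha b(n_j-1)$. Since $f_1=\sqrt\alpha$ and
$\sum_j(n_j-1)\le K$, we conclude that
$\Psi\le2\sqrt\alpha+\alpha b(K+1)<\Delta(\sigma)$.
\end{proof}

\begin{proposition}\label{P3.4}
Let $\eps$ be sufficiently small, and let $\eps_t\in[\eps,2\eps]$ during the next
$\eps^{-4/3}$ periods. With probability at least $1-\eps^K$, a process started in
$\cN(\sigma)$ is in $\cN(\sigma)$ again at a later time, with no switch in between.
\end{proposition}

\begin{proof}
Whatever the past, $J$ passes take at most $16J/p$ periods in expectation. So, by
optional stopping, while the exploration probabilities are at most $2\eps$,
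\begin{equation}\label{E-crowd}
\Prob(\text{the next exploration is crowded}\mid
\text{history up to the present one})\le c_1\eps .
\end{equation}
Let $L=\lceil\log^2(1/\eps)\rceil$, and consider $K+1$ successive blocks of
$\lceil L/\eps\rceil$ periods. In each period a given player explores at a given
state with conditional probability at least $p\eps/4$. By binomial tail bounds,
outside an event of probability $e^{-cL}$, each player explores at each state at
least $J+2$ times in each block, and there are at most $L^2$ explorations in all.
By \eqref{E-crowd}, more than $K$ of the first $L^2$ explorations in these blocks
are crowded with probability at most $(c_1L^2\eps)^{K+1}$. The two exceptional
probabilities sum to less than $\eps^K$.

Outside these events nobody switches, by Proposition~\ref{P3.3}, and some block
contains no crowded exploration. Every exploration in that block, except possibly
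the first, is made from rest and is alone in its period. Its target is therefore
within $2v\alpha$ of $M_i^\sigma(s)$. Just before the last exploration of the
block, the configuration is at rest, and the last $J$ updates of every aspiration
level were of this kind. Thus
$|m_i(s)-M_i^\sigma(s)|\le2v\alpha+\lambda^Jd\le\sqrt\alpha$ for all $i,s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3.1}]
Fix $\kappa<\omega<r<\min_{\cE}r(\sigma)$. For small $\alpha$ we have
$k+2<\omega/\alpha<K-2$. Let $Z=\bigcup_{\cE}\cN(\sigma)$, and choose $B$ so that
the process starts in $\cX_B$. By Proposition~\ref{P3.1}(iii), $\cX_B\to_kZ$.

(S1) Let $T=\lceil\eps^{-k-2}\rceil$ and $t\ge T$. By Proposition~\ref{P3.2}, $Z$
is visited in $[t-T,t]$ except with probability $e^{-c/\eps}$. Apply
Proposition~\ref{P3.4} at the first such visit and at each return up to time $t$.
This gives $\Prob(\sigma^t\notin\cE)\le e^{-c/\eps}+(T+1)\eps^K\le\eps$.

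(S2) Apply Proposition~\ref{P3.2} on $[t,2t]$ with $\eps=\eps_{2t}$. Since
$t\eps_{2t}^{k+2}\to\infty$, the probability of a visit to $Z$ tends to $1$. At
every large time $u$, Proposition~\ref{P3.4} applies with $\eps=\eps_u/2$. The
probability of any switch after the visit is therefore at most
$\sum_{u\ge t}\eps_u^K$. This tends to $0$ because $K\alpha/\omega>1$.

(S3) Put $\eps=\beta^{1/(k+2)}$. The schedule stays in $[\eps,2\eps]$ for at least
$1/(2\beta)$ periods, so $Z$ is visited during these periods except with
probability $e^{-c/\eps}$. Let $t_1$ be the first time with
$\eps_t\le\beta^{2/3}$. For $u<t_1$ we have $(\eps_u/2)^{-4/3}\le3\beta^{-8/9}$,
which is less than the time in which the schedule halves. So
Proposition~\ref{P3.4} applies at the visit and at all returns before $t_1$. The
total failure probability is at most $(2\eps)^K/(1-e^{-\beta})$, which tends to
$0$.

If there is no failure, the process is in $Z$ at a stopping time not earlier than
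$t_1$. By \eqref{E-crowd}, the expected number of crowded explorations, counted
afresh from that time, is at most $c\sum_{t\ge t_1}\eps_t^2\le c_2\beta^{1/3}$.
Proposition~\ref{P3.3} completes the proof.
\end{proof}

\begin{remark}
A delayed step with $|I|=1$ corresponds to a transition of the limiting chain in
\cite{CAS}, where relaxation and a single tremble alternate. The weak-convergence
argument of that paper does not apply here, because our kernel is discontinuous
at the switching thresholds and single trembles do not connect the equilibria.
Propositions~\ref{P3.2}--\ref{P3.4} replace it.
\end{remark}

\section{Selection of Collusion}\label{S4}

In this section we construct the plan required by Theorem~\ref{T3.1}. All
configurations lie in $\cX$. There are finitely many profiles, so a weak inequality
between two of the numbers $V_i^\sigma(s)$, $M_i^\sigma(s)$, $0$, $v$ that holds up
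to $O(\sqrt\alpha)$ holds exactly.

To \emph{play $a$ at $s$} is to make the step, of price $2$, that prescribes both
actions. A \emph{delayed $a$ at $s$} is the delayed step in which the players with
$a_i\ne\sigma_i(s)$ are told to play $a_i$.

\begin{definition}[Locked set]
A set $\Lambda\subset\cS$ is \emph{locked} if $\sigma(\Lambda)\subset\Lambda$ and
there are numbers $w_i(s)$ such that, for both $i$ and all $s\in\Lambda$,
\[
m_i(s)\le w_i(s)\le q_i(s),\qquad
w_i(s)\le u_i(\sigma(s))+\gamma w_i(\sigma(s)).
\]
A configuration is \emph{secure} if it is at rest and
$m_i(s)\le V_i^\sigma(s)-\sqrt\alpha$ for all $i,s$.
\end{definition}

As long as nobody explores in a locked set, the targets there are at least
$w_i(s)$. So the set stays locked with the same $w$, and nobody switches in it. In
a secure configuration, every $\Lambda$ with $\sigma(\Lambda)\subset\Lambda$ is
locked, with $w_i=V_i^\sigma-\sqrt\alpha$.

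\subsection{Three Technical Lemmas}

The first lemma uses the fall of the aspiration levels.

\begin{lemma}\label{L4.1}
Fix a player $i$ and a nonempty set $E\subset\cS$. There is a plan of price $0$, in
which only $i$ explores and only at states of $E$, that leads from any
configuration to one at rest with the following properties. Its profile $\sigma$ is
individually rational, and at every $s\in E$ player $i$ best replies and
$m_i(s)\approx M_i^\sigma(s)$.
\end{lemma}

\begin{proof}
Let $n_0=\lceil8d/\tau\rceil$. A \emph{round} consists of one delayed step for each
$s\in E$ and each action $x$, in which $i$ is told to play $x$ at $s$. An
\emph{epoch} consists of $J$ rounds followed by $(n_0+1)J$ sweeps. The planner
runs $n_0+1$ epochs and stops once the conclusion holds.

By Proposition~\ref{P3.1}(i), there are at most $n_0$ switches other than those of
player $i$ in $E$. Consider an epoch that contains none of them. In this epoch
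$\sigma_{-i}$ is constant, and so are $\sigma_i(s)$ and $m_i(s)$ for $s\notin E$.
The remaining entries of $Q_i$ form a vector $y$. Each coordinate of $y$ is updated
in every round, and the target of the coordinate $(s,x)$ is
\[
(\Phi y)(s,x)=u_i(a)+\gamma\max Q_i(a,\cdot),\qquad
a_i=x,\quad a_{-i}=\sigma_{-i}(s).
\]
The map $\Phi$ is a $\gamma$-contraction in the maximum norm and preserves the
bounds that define $\cX$. As in asynchronous value iteration \cite{Bertsekas89}, no
update increases the distance from $y$ to the fixed point, and each round multiplies
it by at most $\lambda$. So $\|y-\Phi y\|_\infty\le2\alpha$ from the end of the $J$
rounds to the end of the epoch.

Nobody explores in the final sweeps, so they contain at most $n_0$ switches of any
kind. Hence some $J$ consecutive sweeps contain no switch, and after them the
configuration is at rest. Then $\max Q_i(a,\cdot)\approx V_i^\sigma(a)$, and
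$y\approx\Phi y$ gives $m_i(s)\approx M_i^\sigma(s)$ on $E$. The inequality
$m_i\le q_i+\tau$ now shows that $i$ best replies on $E$. Finally, for both players
$j$ we have $V_j^\sigma(s)\approx q_j(s)\ge Q_j(s,D)-\tau\ge-2\alpha$, so
$V_j^\sigma(s)\ge0$.
\end{proof}

\begin{lemma}\label{L4.2}
Start at rest with profile $\sigma$, and repeat a delayed $a$ at $s$, where
$a\ne\sigma(s)$. Until the first switch, $q_j\approx V_j^\sigma$ at all states, for
both players. The only aspiration levels that change are the $m_i(s)$ with
$a_i\ne\sigma_i(s)$. If such a level starts at $m^0$, then after $n$ repetitions
\[
m_i(s)\approx U_i^\sigma(a)+(1-\alpha)^n\bigl(m^0-U_i^\sigma(a)\bigr),
\]
uniformly in $n$. In particular, nobody switches while
$m_j\le V_j^\sigma-\frac12\sqrt\alpha$ at all states, for both players.
\end{lemma}

\begin{proof}
By Proposition~\ref{P3.1}(ii), each step is made from rest. It changes entries by
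$O(\alpha)$, and the errors $q_j-V_j^\sigma$ remain $O(\alpha)$ during the next
delay. So every target of $m_i(s)$ is $U_i^\sigma(a)+O(\alpha)$, and $m_i(s)$ is a
convex combination of $m^0$ and these targets.
\end{proof}

\begin{lemma}\label{L4.3}
Consider a configuration at rest with profile $\sigma$. Suppose that $\sigma=\pA$,
or that $g,\ell<\gamma$ and $\sigma\in\{\pG,\pW,\pF,\pT\}$. If $\sigma=\pT$, suppose
also that
\begin{equation}\label{E-T}
m_1(s)\approx M_1^{\pT}(s)=\gamma(\gamma v-\ell)\qquad\text{for }s\in\{DC,DD\}.
\end{equation}
\begin{enumerate}
\item[\upshape(i)] At price $O(\alpha^{-1/2})$, the planner can reach a secure
configuration with the same profile. If $\sigma=\pT$, it still satisfies
\eqref{E-T}.
\item[\upshape(ii)] If $\sigma\in\{\pA,\pG,\pW\}$, the planner can then reach
$\cN(\sigma)$ at price $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) To each state $s$ assign the pair $a=DD$ if $\sigma(s)=CC$, both pairs $a=CD$
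and $a=DC$ if $\sigma(s)=DD$, and the pair $a=CC$ if $\sigma(s)=CD$. For every
assigned pair and both players,
\begin{equation}\label{E-reinf}
U_i^\sigma(a)>V_i^\sigma(s)\ \text{ if }a_i=\sigma_i(s),\qquad
U_i^\sigma(a)<V_i^\sigma(s)\ \text{ if }a_i\ne\sigma_i(s).
\end{equation}
This follows from Table~\ref{Tb:six}:
\begin{itemize}
\item If $\sigma(s)=CC$, then $U_i^\sigma(DD)\le\gamma(v+g)<v$.
\item If $\sigma(s)=DD$ and $\sigma\in\{\pA,\pG\}$, the cooperator gets $-\ell<0$
and the defector gets $1+g>0$.
\item If $\sigma(s)=DD$ and $\sigma\in\{\pW,\pF\}$, then $V_i^\sigma(s)=v-1$. The
cooperator gets at most $v-1-\ell$, and the defector at least $v+g-\gamma$.
\item If $\sigma(s)=CD$, then $\sigma=\pT$, and $\gamma v-\ell<v<v+g$.
\end{itemize}

Let $2\eta$ be the smallest gap in \eqref{E-reinf}. At each state, play each
assigned pair $n=\lceil2/(\eta\sqrt\alpha)\rceil$ times. In total the entries move
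by $O(\sqrt\alpha)$, so each target is within $\eta$ of $U_i^\sigma(a)$. Hence the
$q_i(s)$ do not decrease, the $m_i(s)$ have targets at most $V_i^\sigma(s)-\eta$,
and nobody switches. Every aspiration level that is updated ends at most at
\[
V_i^\sigma(s)-\eta+(1-\alpha)^n\bigl(\eta+O(\alpha)\bigr)
\le V_i^\sigma(s)-\sqrt\alpha .
\]
The only levels not updated are those in \eqref{E-T}. They satisfy the same bound,
since $\gamma v-\ell>0$. Now $\cS$ is locked with $w_i=V_i^\sigma-\sqrt\alpha$, and
$J$ sweeps restore rest.

(ii) For each $i$ and $s$, make $J$ delayed steps in which $i$ alone explores at $s$.
Since $M_i^\sigma(s)<V_i^\sigma(s)$, Lemma~\ref{L4.2} shows that nobody switches and
that at the end $m_i\approx M_i^\sigma$ and $q_i\approx V_i^\sigma$.
\end{proof}

\subsection{Main Result}

Assume $g,\ell<\gamma$. We build $\pW$ one state at a time. Let $\cL_1$ be the set
of configurations in which $\{CC\}$ is locked; in these, $\sigma(CC)=CC$. Let
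$\cL_2$ be the set in which $\{CC,DD\}$ is locked and $\sigma(CC)=\sigma(DD)=CC$.

\begin{proposition}\label{P4.1}
With $k=O(\alpha^{-1/2})$,
\[
\text{\upshape(i)}\ \ \cX\to_k\cN(\pA)\cup\cL_1,\qquad
\text{\upshape(ii)}\ \ \cL_1\to_k\cN(\pG)\cup\cL_2,\qquad
\text{\upshape(iii)}\ \ \cL_2\to_k\cN(\pW).
\]
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{L4.1} with $i=1$ and $E=\cS$. By Claim~\ref{C2.2}, the
resulting profile is in Table~\ref{Tb:six}. If it is $\pA$, Lemma~\ref{L4.3} leads
to $\cN(\pA)$. If it is $\pG$, $\pW$, $\pF$ or $\pT$, Lemma~\ref{L4.3}(i) leads to
$\cL_1$.

If it is $\pR$, repeat a delayed $CC$ at $CC$, and stop at the first switch. Only
player 2 explores, so the price is $0$. Note that $h'<h<v$. Player 2's target is
$1+\gamma h+O(\alpha)$, and $1+\gamma h>h=V_2^{\pR}(CC)$. By Lemma~\ref{L4.2}, a
switch occurs within $J$ repetitions. Player 1 does not switch, because
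$m_1\approx M_1^{\pR}<V_1^{\pR}$.

If player 2 switches at $CC$, then $\sigma(CC)=CC$ and
$m_i(CC)\le\min(q_i(CC),v)$ for both players. So we are in $\cL_1$, with
$w_i(CC)=m_i(CC)$. If player 2 switches elsewhere, start the plan again. In this
loop player 2 explores only at $CC$. By Proposition~\ref{P3.1}(i), the plan restarts
at most $3d/\tau$ times, and each abandoned attempt has price $0$.

\smallskip
(ii) Apply Lemma~\ref{L4.1} with $i=1$ and $E=\cS\setminus\{CC\}$. The lock keeps
$\sigma(CC)=CC$, so by Claim~\ref{C2.2} the profile is $\pG$, $\pW$, $\pF$ or $\pT$.
Lemma~\ref{L4.3} leads from $\pG$ to $\cN(\pG)$, and from $\pW$ and $\pF$ to
$\cL_2$.

There remains a secure configuration with profile $\pT$ that satisfies \eqref{E-T}.
From now on nobody explores at $CC$. So $\{CC\}$ stays locked with
$w_i(CC)=v-\sqrt\alpha$, and the targets of the pair $CC$ stay at least
$v-\gamma\sqrt\alpha$. We set player 2's aspiration level at $DD$ so high that only
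cooperation can meet it, and then let its values fall.

\emph{Setting the level.} Make $J$ delayed $CC$ at $DD$, at price $0$. By
Lemma~\ref{L4.2}, nobody switches and $m_2(DD)\approx v$. Then play $DC$ at $DD$
until $m_2(DD)\le v-\sqrt\alpha$. This changes only the two aspiration levels at
$DD$. Player 2's target is $\gamma(v+g)-\ell+O(\alpha)$, which is below $v$ by a
constant, so $O(\alpha^{-1/2})$ steps suffice. Nobody switches, and we end with
\begin{equation}\label{E-levels}
v-2\sqrt\alpha\le m_2(DD)\le v-\sqrt\alpha,\qquad
m_1(DD)=\gamma(\gamma v-\ell)+O(\sqrt\alpha).
\end{equation}

\emph{Causing a switch.} Run the plan of Lemma~\ref{L4.1} with $i=2$ and
$E=\{CD\}$, and stop when player 2 first switches at $DD$. This must happen.
Otherwise $m_2(DD)$ is unchanged, and the final profile satisfies $\sigma_2(DD)=D$
and $V_2^\sigma(DD)\ge v-O(\sqrt\alpha)$. Then $U_2^\sigma(\sigma(DD))\ge v$ with
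$\sigma(DD)\ne CC$. This contradicts Claim~\ref{C2.1} for player 2.

\emph{Trapping cooperation.} We claim that, throughout the run just described,
\begin{equation}\label{E-tie}
Q_1(DD,D)\le Q_1(DD,C)+O(\alpha).
\end{equation}
This is clear while $\sigma_1(DD)=C$, and also just after a switch to $D$, because
entries move by $O(\alpha)$ per period. While $\sigma_1(DD)=D$, the pair played at
$DD$ is $DD$. Then $Q_1(DD,C)$ is constant, and $Q_1(DD,D)$ has the target
$\gamma\max Q_1(DD,\cdot)$. The entry $Q_1(DD,D)$ starts positive by
\eqref{E-levels}, so it stays positive, and such updates do not increase
$\max Q_1(DD,\cdot)$. This proves \eqref{E-tie}.

The level $m_1(DD)$ has not increased, so \eqref{E-levels} and \eqref{E-tie} give
$Q_1(DD,D)\le v-1$ at the moment of player 2's switch. At that moment we also have
$m_2(DD)<q_2(DD)\le v-\sqrt\alpha$. Now play $CC$ at $DD$ until
$Q_1(DD,C)>Q_1(DD,D)+\tau$. Each step raises $Q_1(DD,C)$ by at least $\alpha/2$, so
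by \eqref{E-tie} the number of steps is bounded in terms of $g,\ell,\gamma$. Player
2's targets exceed $m_2(DD)$, so it does not switch back. At the end
$\sigma(DD)=CC$ and $m_i(DD)\le\min(q_i(DD),v-\sqrt\alpha)$ for both players. So we
are in $\cL_2$, with $w_i(DD)=m_i(DD)$.

\smallskip
(iii) Apply Lemma~\ref{L4.1} with $i=1$ and $E=\{CD,DC\}$. By the lock and
Claim~\ref{C2.2}, the profile is $\pW$ or $\pF$. If it is $\pF$, make the
configuration secure, so that $\{CC,DC,DD\}$ is locked. Then apply Lemma~\ref{L4.1}
with $i=2$ and $E=\{CD\}$. The new profile agrees with $\pW$ outside $CD$.
Claim~\ref{C2.1} for player 2 gives $\sigma_1(CD)=D$. Since
$U_2^\sigma(DC)=-\ell+\gamma(v-1)<\gamma v=U_2^\sigma(DD)$, we also have
$\sigma_2(CD)=D$. In both cases we are at rest with profile $\pW$, and
Lemma~\ref{L4.3} leads to $\cN(\pW)$.
\end{proof}

Only two transitions need a price of order $1/\alpha$.

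\begin{proposition}\label{P4.2}
We have $\cN(\pA)\to_{k_1}\cL_1$ and $\cN(\pG)\to_{k_2}\cL_2$, where
\[
k_1=\frac{\log(1+\ell)}{\alpha}+O(\alpha^{-1/2}),\qquad
k_2=\frac{\log(1+(1-\gamma)\ell)}{\alpha}+O(\alpha^{-1/2}).
\]
\end{proposition}

\begin{proof}
Let $(\sigma,s,U)$ be $(\pA,CC,1)$ or $(\pG,DD,v)$. In both cases $\sigma(s)=DD$,
$V_i^\sigma(s)=0$, $M_i^\sigma(s)=-\ell$ and $U_i^\sigma(CC)=U$. In $\cN(\sigma)$
the set $\cS$ is locked, so $J$ sweeps give a secure configuration.

Put $y_n=U-(1-\alpha)^n(U+\ell)$, and let $n$ be the first index with
$y_n\ge-2\sqrt\alpha$. Then $n\le\alpha^{-1}\log(1+\ell/U)+1$. Make $n$ delayed $CC$
at $s$, each of price $1$. By Lemma~\ref{L4.2}, after $j\le n$ of them both levels
$m_i(s)$ are within $\sqrt\alpha+O(\alpha)$ of $y_j$. So nobody switches, and at the
end $m_i(s)\ge-4\sqrt\alpha$.

Now play $CC$ at $s$ until both players have switched. The entries
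$Q_i(s,D)\approx0$ do not change, and the targets of $Q_i(s,C)$ are at least
$1-O(\alpha)$. So $O(\alpha^{-1/2})$ steps suffice. Afterwards $\sigma(s)=CC$ and
$q_i(s)>m_i(s)\approx0$. The required lock is given by $w_i(s)=m_i(s)$, together
with $w_i(CC)=v-\sqrt\alpha$ in the second case.
\end{proof}

\begin{theorem}\label{T4.1}
If $g,\ell<\gamma$, then Q-learning selects $\{\pA,\pG,\pW\}$. If \eqref{E-main}
holds, then Q-learning selects $\{\pW\}$.
\end{theorem}

\begin{proof}
Composing the three parts of Proposition~\ref{P4.1} gives the hypothesis of
Theorem~\ref{T3.1} for $\cE=\{\pA,\pG,\pW\}$, with $\kappa=0$.

Suppose that \eqref{E-main} holds. Then $g<\gamma$. Also
$\log(1+\ell)<\gamma/(1+\gamma)\le\log(1+\gamma)$, so $\ell<\gamma$.
Propositions~\ref{P4.1} and~\ref{P4.2} lead from $\cX$ through $\cL_1$ and $\cL_2$
to $\cN(\pW)$ at total price $\kappa/\alpha+O(\alpha^{-1/2})$, where $\kappa$ is the
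left side of \eqref{E-main}. By \eqref{E-r}, $\kappa<r(\pW)$, and
Theorem~\ref{T3.1} applies.
\end{proof}

\begin{remark}
Under $\pW$, the states $CD$ and $DC$ arise only from a restart or an exploration.
So if \eqref{E-main} holds, then in the setting of (S1) the long-run probability of
mutual cooperation is at least $1-p/2-O(\eps)$. This is true even if the learners
start with the exact Q-values of the competitive equilibrium.
\end{remark}

\section{Selection of Competition}\label{S5}

The existence of a strict collusive equilibrium does not ensure that it is learned.
The next result shows that some upper bound on $\ell$ is needed, even when
$g<\gamma$.

\begin{theorem}\label{T5.1}
If $\ell\ge20\bigl((1+g)v+2\bigr)$, then Q-learning selects $\{\pA\}$.
\end{theorem}

\begin{proof}
The hypothesis reads $\ell\ge20(\bar Q+1)$. Starting in $\cX$, play $DC$ at each
state $n=\lceil1/(19\alpha)\rceil$ times, at total price $8n$. Player 2's targets
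are at most $\bar Q-\ell$, and $(1-\alpha)^n\le e^{-1/19}\le19/20$. So afterwards
\[
Q_2(s,C)\le\bar Q-\ell+\tfrac{19}{20}\,\ell\le-1\qquad\text{for all }s.
\]
Since $Q_2(s,D)\ge-\alpha$ throughout $\cX$, we have $\sigma_2\equiv D$ for as long
as player 2 does not explore. Lemma~\ref{L4.1}, with $i=1$ and $E=\cS$, leads to
rest at an individually rational profile, which must therefore be $\pA$.
Lemma~\ref{L4.3} then leads to $\cN(\pA)$. Theorem~\ref{T3.1} applies with
$\kappa=8/19$, because $r(\pA)=\ell/(1+\ell)>1/2$.
\end{proof}

\section{Conclusions}\label{S6}

We analyzed independent Q-learning with memory as a process of falling aspiration
levels, interrupted by rare explorations. This reduced its long-run behavior to the
price of steering it into an equilibrium and the price of steering it out. For
$g,\ell<\gamma$, play concentrates on three subgame perfect equilibria. Under
\eqref{E-main} it concentrates on win-stay, lose-shift, whatever the initial
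tables. In this range, collusion enforced by punishment is the long-run outcome of
the algorithm, and slower decay of exploration makes it certain in the limit.

We have not located the exact boundary between the regions of Theorems~\ref{T4.1}
and~\ref{T5.1}. The cases $p=0$ and $\tau=0$, and games with more than two prices,
also remain open. Finally, our bound on the waiting time is
$\eps^{-(\kappa+o(1))/\alpha}$, so the results identify where learning ends up but
do not account for the speed at which collusion appears in simulations.

\begin{thebibliography}{99}

\bibitem{Abada23}
{\sc I.~Abada and X.~Lambin}, {\em Artificial intelligence: Can seemingly collusive
outcomes be avoided?}, Management Science, 69 (2023), pp.~5042--5065.

\bibitem{Askenazi}
{\sc G.~Askenazi-Golan, D.~Mergoni Cecchelli, E.~Plumb, and C.~Possnig}, {\em The
bounds of algorithmic collusion: Q-learning, gradient learning, and the folk
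theorem}, arXiv:2411.12725.

\bibitem{Barfuss23}
{\sc W.~Barfuss and J.~M. Meylahn}, {\em Intrinsic fluctuations of reinforcement
learning promote cooperation}, Scientific Reports, 13 (2023), 1309.

\bibitem{Bertrand25}
{\sc Q.~Bertrand, J.~A. Duque, E.~Calvano, and G.~Gidel}, {\em Self-play Q-learners
can provably collude in the iterated prisoner's dilemma}, in International
Conference on Machine Learning, 2025; arXiv:2312.08484.

\bibitem{Bertsekas89}
{\sc D.~P. Bertsekas and J.~N. Tsitsiklis}, {\em Parallel and Distributed
Computation: Numerical Methods}, Prentice Hall, 1989.

\bibitem{Bichler25}
{\sc M.~Bichler, J.~Durmann, and M.~Oberlechner}, {\em Algorithmic pricing and
algorithmic collusion}, arXiv:2504.16592.

\bibitem{Calvano20}
{\sc E.~Calvano, G.~Calzolari, V.~Denicol\`o, and S.~Pastorello}, {\em Artificial
intelligence, algorithmic pricing, and collusion}, American Economic Review, 110
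(2020), pp.~3267--3297.

\bibitem{CAS}
{\sc G.~C. Chasparis, A.~Arapostathis, and J.~S. Shamma}, {\em Aspiration learning
in coordination games}, arXiv:1110.4412, 2011.

\bibitem{Chica}
{\sc C.~Chica, Y.~Guo, and G.~Lerman}, {\em Learning to charge more: How Q-learning
firms lock in supracompetitive prices}, arXiv:2505.22909.

\bibitem{Dolgopolov24}
{\sc A.~Dolgopolov}, {\em Reinforcement learning in a prisoner's dilemma}, Games and
Economic Behavior, 144 (2024), pp.~84--103.

\bibitem{Ellison00}
{\sc G.~Ellison}, {\em Basins of attraction, long-run stochastic stability, and the
speed of step-by-step evolution}, Review of Economic Studies, 67 (2000),
pp.~17--45.

\bibitem{MeylahnJanssen}
{\sc J.~M. Meylahn and L.~Janssen}, {\em Limiting dynamics for Q-learning with
memory one in symmetric two-player, two-action games}, Complexity, 2022.

\bibitem{MeylahnSchafer}
{\sc J.~M. Meylahn and M.~Sch\"afer}, {\em Equilibrium stability as a driver of
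cooperation among Q-learners}, arXiv:2607.13607.

\bibitem{Nowak93}
{\sc M.~Nowak and K.~Sigmund}, {\em A strategy of win-stay, lose-shift that
outperforms tit-for-tat in the Prisoner's Dilemma game}, Nature, 364 (1993),
pp.~56--58.

\bibitem{Sandholm96}
{\sc T.~W. Sandholm and R.~H. Crites}, {\em Multiagent reinforcement learning in the
iterated prisoner's dilemma}, Biosystems, 37 (1996), pp.~147--166.

\bibitem{Usui21}
{\sc Y.~Usui and M.~Ueda}, {\em Symmetric equilibrium of multi-agent reinforcement
learning in repeated prisoner's dilemma}, Applied Mathematics and Computation, 409
(2021), 126370.

\bibitem{Waltman07}
{\sc L.~Waltman and U.~Kaymak}, {\em A theoretical analysis of cooperative behavior
in multi-agent Q-learning}, in IEEE International Symposium on Approximate Dynamic
Programming and Reinforcement Learning, 2007, pp.~84--91.

\bibitem{WangWu}
{\sc H.~Wang and M.~Wu}, {\em How learning selects equilibria and when it leads to
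collusion}, arXiv:2610.36306.

\bibitem{Watkins92}
{\sc C.~J. C.~H. Watkins and P.~Dayan}, {\em Q-learning}, Machine Learning, 8
(1992), pp.~279--292.

\bibitem{XuZhao}
{\sc Z.~Xu and W.~Zhao}, {\em Memoryless algorithmic collusion: Sure to fail, slow
to fall}, arXiv:2409.01147, version of August 2026.

\bibitem{Young93}
{\sc H.~P. Young}, {\em The evolution of conventions}, Econometrica, 61 (1993),
pp.~57--84.

\end{thebibliography}

\end{document}
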